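\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\yy}{\boldsymbol{y}}
\newcommand{\zz}{\boldsymbol{z}}
\newcommand{\xxt}{\tilde{\boldsymbol{x}}}
\newcommand{\yyt}{\tilde{\boldsymbol{y}}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Solving Symmetric, Diagonally-Dominant Linear Systems\\
in Time $m^{1+o(1)}$ with Maximum Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\itshape
We give a short, self-contained proof that a system $A\xx=\bb$, where $A$ is
symmetric, positive semi-definite and diagonally dominant with $m$ non-zero
entries, can be solved deterministically to relative error $\epsilon$ in time
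$m^{1+o(1)}\log(\kappa_f(A)/\epsilon)$. Here $\kappa_f(A)$ is the finite
condition number of $A$. This implies the $m^{1.31}$ theorem of Spielman and
Teng, together with its refinements for graphs of small genus or with an
excluded minor. The proof needs no low-stretch trees, expanders or matrix
concentration. The preconditioner is a maximum spanning tree with some greedily
chosen extra edges, and it is analyzed by the Cauchy--Schwarz inequality.
\end{abstract}

\section{Introduction}

Discretized elliptic equations, resistor networks and algorithms for network
flow all lead to linear systems $A\xx=\bb$ in which $A$ is sparse and symmetric
and satisfies $A_{ii}\ge\sum_{j\ne i}|A_{ij}|$ for every $i$. As
in~\cite{ST03}, these matrices will be called PSDDD. This paper proves from
first principles that PSDDD systems can be solved deterministically in
almost-linear time.

The combinatorial approach to the problem began with Vaidya~\cite{Vai90}, whose
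results are worked out in~\cite{BGHNT06}. He preconditioned the Laplacian of a
graph by the Laplacian of a subgraph, which he built by cutting a maximum
spanning tree into pieces and adding an edge between each pair of adjacent
pieces. Joshi~\cite{Jos97} and Reif~\cite{Rei98} applied such preconditioners
recursively.

Spielman and Teng~\cite{ST03} instead augmented the low-stretch tree of Alon,
Karp, Peleg and West~\cite{AKPW95}. Their main theorem
\cite[Theorem~5.2]{ST03} gives a deterministic algorithm that solves an
$n$-by-$n$ PSDDD system with $m$ non-zero entries to relative error $\epsilon$
in time
\[
  m^{1.31+o(1)}\bigl(\log(1/\epsilon)\log(n\kappa_f(A))\bigr)^{O(1)} .
\]
When the graph of $A$ has no $K_{m^\theta}$ minor or has genus at most
$m^{2\theta}$, they lower the exponent to $1+5\theta+o(1)$, and by a
non-recursive algorithm to $(9/8)(1+\theta)+o(1)$. The analysis follows the
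low-stretch tree through every stage of its construction.

Randomization later brought the running time down to nearly
linear~\cite{ST14,KMP10}. The two simplest solvers we know are of this kind.
Kelner, Orecchia, Sidford and Zhu~\cite{KOSZ13} update a flow along random
cycles, using a low-stretch tree and a data structure for tree paths. Kyng and
Sachdeva~\cite{KS16} sample the fill created by Gaussian elimination. Their
algorithm is very short, and its analysis rests on a concentration inequality
for matrix martingales. Both solvers are faster than ours, but neither gives
the deterministic guarantee of~\cite{ST03}. For deterministic algorithms the
exponent $1.31$ stood until Chuzhoy, Gao, Li, Nanongkai, Peng and
Saranurak~\cite{CGLNPS20} reached $1+o(1)$. They pass from a recursive
cut-matching game to expander decompositions, then to spectral sparsifiers, and
then to a solver.

Our contribution is an elementary proof of the exponent $1+o(1)$. It starts
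from the observation that a rather poor preconditioner suffices. Suppose that a
tree with $m/t$ extra edges gives a condition number of about $t^2$. The
Chebyshev method then makes about $t$ calls to a system that is $t$ times
smaller, so all levels of the recursion cost about the same. A bound of $t^2$
is within reach of Vaidya's maximum spanning tree. We cut the tree into pieces
of size about $t$, and route every edge through a few pieces so that each piece
carries about $t$ routes. Congestion and dilation are then both about $t$.
Section~\ref{sec:routing} finds the routes, Section~\ref{sec:precon} builds the
preconditioner, and Section~\ref{sec:recursive} adds up the costs. Since the
bound holds for all graphs, genus and minors need no separate treatment.

Several ingredients are borrowed. Thinning out the graph formed by the pieces
of a tree is the plan of~\cite{ST14}, where it is done with a spectral
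sparsifier. Sparse subgraphs that carry short routes of low congestion are
known from dynamic graph algorithms, where they are built from
expanders~\cite{CKLPPS22}, shortest-path data structures~\cite{KMZ24} or router
decompositions~\cite{CP26}. Our construction is closer to the cycle covers of
Parter and Yogev~\cite{PY19a,PY19b}, who combine two edges running between the
same blocks of vertices into a virtual edge inside one block, and recurse. We
control congestion by exponential prices, as in on-line
routing~\cite{AAFPW97}. Keeping only a window of weight classes active is a
device of~\cite{AKPW95,ST03}. The material in the rest of this section is
standard, and we include its proofs for completeness.

\subsection{Background and Notation}

Logarithms are to base $2$. As in~\cite{ST03}, arithmetic is exact and has unit
cost. We assume that $A$ has no zero row, so that $n\le m$, and that $\bb$ is in
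the range of $A$. \emph{The solution} of $A\xx=\bb$ is the one in the range of
$A$. The number $\kappa_f(A)$ is the largest eigenvalue of $A$ divided by the
smallest non-zero one. We write $\norm{\xx}_A=(\xx^TA\xx)^{1/2}$, and
$A\preceq B$ if $B-A$ is positive semi-definite. A symmetric matrix $Z$ is an
\emph{approximate inverse} of a positive definite matrix $A$ if
\[
  \tfrac12A^{-1}\preceq Z\preceq\tfrac32A^{-1},
  \qquad\text{equivalently}\qquad
  \bigl\|I-A^{1/2}ZA^{1/2}\bigr\|\le\tfrac12 .
\]

Weighted graphs have positive weights and no loops, but may have parallel
edges. The Laplacian $L_G$ of a weighted graph $G$ is the symmetric matrix with
$\xx^TL_G\xx=\sum_{e=(u,v)}w_e(x_u-x_v)^2$. If $G$ is connected, we fix a
\emph{root} vertex and let $A_G$ be $L_G$ without the row and column of the
root. This matrix represents the same quadratic form on the vectors that vanish
at the root, and so is positive definite.

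\subsection{Reductions}\label{sec:reductions}

We will solve systems in the matrices $A_G$, with relative error measured in
the norm $\norm{\cdot}_{A_G}$. Gremban's doubling~\cite{Gre96} shows that this
is enough.

Given a PSDDD matrix $A$, form a graph on the vertices $\pm1,\dots,\pm n$. For
$i<j$, add the edges $(i,j)$ and $(-i,-j)$ if $A_{ij}<0$, and the edges $(i,-j)$
and $(-i,j)$ if $A_{ij}>0$, each with weight $|A_{ij}|$. Add the edge $(i,-i)$
with weight $\frac12(A_{ii}-\sum_{j\ne i}|A_{ij}|)$ when this is positive. The
graph has at most $m$ edges. Its Laplacian $L$ satisfies $LJ=JA$, where
$J\zz=(\zz,-\zz)$. So if $\xx$ is the solution of $A\xx=\bb$, then $\yy=J\xx$
satisfies $L\yy=J\bb$.

Adding a constant to a vector on one component changes neither its image under
$L$ nor its $L$-norm. Hence, by solving one system in $A_G$ to relative error
$\epsilon$ for each component $G$, and subtracting the mean on each component,
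we obtain $\yyt$ in the range of $L$ with
$\norm{\yyt-\yy}_L\le\epsilon\norm{\yy}_L$. Let $\xxt=J^T\yyt/2$. This vector is
in the range of $A$, because $J^TL=AJ^T$. The orthogonal projection $JJ^T/2$
commutes with $L$, so it does not increase $L$-norms, and it maps $\yyt-\yy$ to
$J(\xxt-\xx)$. As $\norm{J\zz}_L=\sqrt2\norm{\zz}_A$ for all $\zz$, we get
\begin{equation}\label{eq:error}
  \norm{\xxt-\xx}_A\le\epsilon\norm{\xx}_A,
  \qquad\text{and therefore}\qquad
  \norm{\xxt-\xx}\le\epsilon\sqrt{\kappa_f(A)}\norm{\xx}.
\end{equation}

\subsection{Direct Methods}

Gaussian elimination reduces a tree with few extra edges to a small graph.

\begin{lemma}[Elimination]\label{lem:elim}
Let $H$ consist of a spanning tree and at most $s$ further edges. In linear time
one can find a connected weighted graph $G'$ with at most $3s$ edges and a
factorization
\[
  A_H=U^T\diag(D,A_{G'})\,U,
\]
where $D$ is positive diagonal and, in a suitable order of the vertices, $U$ is
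unit triangular with at most three non-zero entries in each row.
\end{lemma}

\begin{proof}
While some vertex $v$ other than the root has degree $1$ or $2$, eliminate it.
If its edges lead to $a$ and $b$ and have weights $w$ and $w'$ (take $w'=0$ for
degree $1$), they contribute
\[
  (w+w')\Bigl(x_v-\frac{wx_a+w'x_b}{w+w'}\Bigr)^2+\frac{ww'}{w+w'}(x_a-x_b)^2
\]
to the quadratic form. The first term gives an entry of $D$ and a row of $U$.
The second, unless it is identically zero, gives a new edge $(a,b)$. The rows of
$U$ for surviving vertices are those of the identity.

Each step keeps the graph connected, removes one vertex, and lowers the number
of edges by at least one. So if $n'$ non-root vertices and $m'$ edges remain,
then $m'\le n'+s$. Also $3n'\le2m'$, and hence $m'\le3s$.
\end{proof}

\subsection{Iterative Methods}

Following~\cite{ST14}, we treat the Chebyshev method as a fixed polynomial.
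Every solver in the recursion is then a symmetric matrix, and there are no
errors to propagate.

\begin{lemma}[Chebyshev]\label{lem:cheb}
For each integer $k\ge1$ there is a polynomial $p$ of degree $2k-1$, computable
in time $O(k^2)$, with the following property. If $A$ and $M$ are positive
definite and $\frac12A^{-1}\preceq M\preceq\frac32k^2A^{-1}$, then $p(MA)M$ is
an approximate inverse of $A$.
\end{lemma}

\begin{proof}
The Chebyshev polynomial $T_d$ satisfies $|T_d|\le1$ on $[-1,1]$, and
$T_d(1+y)\ge1+d^2y$ for $y\ge0$. Put $a=1/2$ and $b=3k^2/2$, and define $p$ by
\[
  1-zp(z)=T_{2k}\Bigl(\frac{b+a-2z}{b-a}\Bigr)\Big/\,
          T_{2k}\Bigl(\frac{b+a}{b-a}\Bigr).
\]
The denominator is at least $1+4k^2\cdot2a/b>2$, so $|1-zp(z)|\le1/2$ on
$[a,b]$. The eigenvalues of $X=A^{1/2}MA^{1/2}$ lie in $[a,b]$, and
$A^{1/2}\,p(MA)M\,A^{1/2}=p(X)X$.
\end{proof}

\section{Routing}\label{sec:routing}

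In this section $Q$ is an unweighted multigraph in which loops are allowed. We
call its vertices \emph{nodes}. The \emph{congestion} of a family of walks is
the largest number of its members that meet one node.

\begin{theorem}[Routing]\label{thm:route}
Suppose that $Q$ has $m$ edges, at most $K$ of them at any node. Let $N$ be the
number of nodes that have a neighbor other than themselves, and let $r\ge1$ be
an integer with $2N\le2^{r^2}$. In time $O(r2^rm)$, the algorithm
\texttt{route} finds a set $S$ of at most $r2^rN$ edges such that the ends of
every edge $e$ are joined by a walk $P_e$ in $S$, where
\begin{itemize}
\item[(1)] each $P_e$ meets at most $2^r$ nodes, and
\item[(2)] the walks $P_e$ have congestion at most $(3r^2)^rK$.
\end{itemize}
\end{theorem}

The algorithm repeatedly sorts walks into groups and attaches one walk of each
group, its \emph{pivot}, to every member of the group. The following lemma
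chooses the pivots.

\begin{lemma}[Pivots]\label{lem:pivot}
Let a family of walks on $N$ nodes have congestion at most $C$, and let it be
partitioned into groups of size at most $C$. In linear time one can choose a
pivot in each group so that, for every node $v$, the groups whose pivots meet
$v$ have total size at most $2C\log(2N)$.
\end{lemma}

\begin{proof}
Give every node the price $1$, and let the price of a walk be the sum of the
prices of the distinct nodes it meets. For each group $g$ in turn, take its
currently cheapest walk as the pivot, and multiply the price of each node on
that walk by $1+|g|/(2C)$.

This step raises the sum of the node prices by $|g|/(2C)$ times the price of the
cheapest walk in $g$. Prices never fall, so the increase is at most $1/(2C)$
times the sum of the \emph{final} prices of the walks in $g$. Let $\Phi$ be the
final sum of the node prices. The final prices of all the walks add up to at
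most $C\Phi$. Thus $\Phi-N\le\Phi/2$, that is, $\Phi\le2N$.

Suppose the groups whose pivots meet $v$ have total size $y$. Since
$1+z\ge2^z$ on $[0,1]$, the final price of $v$ is at least $2^{y/(2C)}$. Hence
$y\le2C\log(2N)$.
\end{proof}

Nodes with no neighbor other than themselves can be set aside, since their
loops may be given walks of length zero. The algorithm works on the remaining
$N$ nodes.

\begin{trivlist}
\item[]\textbf{Algorithm:} $S=\mathtt{route}(Q,K,r)$
\begin{enumerate}
\item Give the nodes distinct labels of $r$ digits in base $2^r$. Set
  $S=\emptyset$. For each edge $e$, let $W_e$ be the walk that traverses $e$
  once, in either direction.
\item For $j=1,\dots,r$:
\begin{enumerate}
\item Group the walks $W_e$ by their first node and the $j$th digit of their
  last node.
\item Choose pivots by Lemma~\ref{lem:pivot}, with $C=(3r^2)^{j-1}K$.
\item In each group, with pivot $W_f$, add $f$ to $S$. Simultaneously replace
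  every walk $W_e$ of the group, including $W_f$, by the reverse of $W_f$
  followed by $W_e$.
\end{enumerate}
\end{enumerate}
\end{trivlist}

\begin{proof}[Proof of Theorem~\ref{thm:route}]
We show by induction that after $j$ rounds
\begin{itemize}
\item[(i)] $W_e$ has length $2^j$ and consists of a walk in $S$, then $e$, then
  another walk in $S$;
\item[(ii)] the two ends of $W_e$ agree in their first $j$ digits; and
\item[(iii)] the walks $W_e$ have congestion at most $(3r^2)^jK$.
\end{itemize}
This is clear for $j=0$. In round $j$, once $f$ is added to $S$, all of $W_f$
lies in $S$. This gives (i). The ends of the new $W_e$ are the last nodes of the
old $W_f$ and $W_e$. Both agree in the first $j-1$ digits with the common first
node of these walks, and they agree with each other in digit $j$. This gives
(ii). The walks of a group share a node, so there are at most $C$ of them, and
Lemma~\ref{lem:pivot} applies. The new congestion is at most
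$C+2C\log(2N)\le3r^2C$, which gives (iii).

After round $r$, each $W_e$ is a closed walk of length $2^r$, by (i) and (ii).
Removing the traversal of $e$ named in (i) leaves the required walk $P_e$. A
round has at most $2^rN$ groups, so it adds at most $2^rN$ edges to $S$. With
bucket sort it takes time $O(2^rm)$.
\end{proof}

\section{The Preconditioner}\label{sec:precon}

We now apply the Routing Theorem to the pieces of a maximum spanning tree.

\begin{theorem}\label{thm:precon}
Let $G$ be a connected weighted graph with $m\ge1$ edges. Let $r\ge2$ be an
integer with $4m\le2^{r^2}$, and put $\alpha=(10r)^r$. For any integer $t\ge1$,
the algorithm \texttt{precondition} finds, in time $O(\alpha m)$, a spanning
tree $R$ and a set of edges $S$ such that
\begin{itemize}
\item[(1)] the subgraph $H=R\cup S$ satisfies
  $L_H\preceq L_G\preceq(\alpha^2t)^2L_H$, and
\item[(2)] $|S|\le m/(3t)$.
\end{itemize}
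\end{theorem}

\begin{proof}
Run the algorithm with $K=\alpha t$. We have $L_H\preceq L_G$ because $H$ is a
subgraph of $G$. The other claims follow from Lemmas~\ref{lem:size}
and~\ref{lem:support} below, since $12r^32^r\le\alpha$ and
$20(6r^2)^r\le\alpha^2$ for $r\ge2$.
\end{proof}

If all weights are equal, the pieces are just stretches of length $K$ in a tour
of the tree. In general we cut the tour once for each scale of weights.

\subsection{Cutting the Tree}

Divide the edges into \emph{classes} $1,2,\dots$ as follows. Let $\omega_i$ be
the largest weight of an edge that is in no earlier class, and let class $i$
consist of the edges with weight in $(\omega_i/2,\omega_i]$. Then
$\omega_{i+1}\le\omega_i/2$. Let $R$ be a maximum-weight spanning tree, and let
$R_i$ be the spanning forest formed by its edges of class at most $i$. By the
maximality of $R$, the ends of an edge of class $i$ lie in the same tree of
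$R_i$.

An edge $e=(u,v)$ has two \emph{darts}, $(u,e)$ at $u$ and $(v,e)$ at $v$, which
inherit its class. Walk around $R$ depth-first, crossing each tree edge once in
each direction. On the first visit to a vertex $v$, write down the darts at $v$
of all non-tree edges. Just before leaving $v$ along a tree edge $e$, write down
$(v,e)$. The resulting sequence, the \emph{tour}, contains each of the $2m$ darts
once.

A dart or edge of class $c$ is \emph{recent at level $i$} if $c\le i<c+r^2$, and
\emph{old at level $i$} if $i\ge c+r^2$. For each class $i$ and each tree of
$R_i$, list in tour order the darts of class at most $i$ at the vertices of that
tree. Cut this list just before its $(K+1)$st recent dart, its $(2K+1)$st recent
dart, and so on. The resulting pieces are the \emph{segments of level $i$}. They
partition the darts of class at most $i$, and each has at most $K$ recent darts.
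Segments of different levels are regarded as distinct.

\begin{lemma}\label{lem:segment}
If a segment contains a dart at $u$ and a dart at $v$, then it contains a dart
of every edge on the path in $R$ between $u$ and $v$.
\end{lemma}

\begin{proof}
Let the segment have level $i$, and let $f$ be on the path. Between writing the
two given darts, the walk around $R$ moves from one of $u,v$ to the other, and
so crosses $f$. Thus a dart of $f$ lies in the closed interval of the tour
between the given darts. As $u$ and $v$ are in one tree of $R_i$, so is $f$.
That dart of $f$ is therefore in the same list as the given darts, and hence in
the same segment.
\end{proof}

\subsection{Constructing the Preconditioner}

\begin{trivlist}
\item[]\textbf{Algorithm:} $(R,S)=\mathtt{precondition}(G,K,r)$
\begin{enumerate}
\item Compute the classes, a maximum spanning tree $R$, and the tour.
\item Form the multigraph $Q$ whose nodes are the segments and whose edges are
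  those of $G$: an edge of class $i$ joins the segments of level $i$ that
  contain its two darts.
\item Set $S=\mathtt{route}(Q,K,r)$.
\end{enumerate}
\end{trivlist}

Darts of class $i$ are recent at level $i$, so $Q$ has at most $K$ edges at each
node. It has $m$ edges, so $2N\le4m\le2^{r^2}$. Thus Theorem~\ref{thm:route}
applies.

\begin{lemma}\label{lem:size}
We have $|S|\le4r^32^rm/K$, and \texttt{precondition} runs in time
$O((r^4+r2^r)m)$.
\end{lemma}

\begin{proof}
The two darts of an edge of class $i$ are in the same list of level $i$. So a
segment with a neighbor other than itself comes from a list that was cut. Such a
list has $q>K$ recent darts and yields $\lceil q/K\rceil\le2q/K$ segments. Each
dart is recent at no more than $r^2$ levels, so all the lists together contain
at most $2mr^2$ recent darts. Hence $N\le4mr^2/K$, and $|S|\le r2^rN$ gives the
first claim.

Step 1 takes time $O(mr^2)$, as $\log m\le r^2$. Step 2 needs only the recent
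darts and the segments that contain them. For $i=1,2,\dots$, maintain the trees
of $R_i$ by union--find, sort the recent darts by tree and then by position in
the tour, and count them off $K$ at a time within each tree. This takes time
$O(mr^4)$ in total. Step 3 takes time $O(r2^rm)$.
\end{proof}

\subsection{Analyzing the Preconditioner}

\begin{lemma}\label{lem:support}
The subgraph $H=R\cup S$ satisfies $L_G\preceq20(6r^2)^rK^2L_H$.
\end{lemma}

\begin{proof}
Fix a vector $\xx$, and write $\delta_e=|x_u-x_v|$ for each edge $e=(u,v)$. For a
segment $s$ of level $i$, let $H_s$ be the set of edges of $H$ that have a dart
in $s$, and put
\[
  \Delta_s=\sum_{f\in H_s}\delta_f,\qquad\omega(s)=\omega_i .
\]
We compare both quadratic forms with $\sum_s\omega(s)\Delta_s^2$.

Let $e=(u,v)$ have class $i$, and let $P_e$ be its walk from
Theorem~\ref{thm:route}. No edge of $Q$ joins different levels, so all segments
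on $P_e$ have level $i$. One end of $P_e$ contains a dart at $u$, and the other a
dart at $v$. Consecutive segments contain the two darts of an edge of $S$. By
Lemma~\ref{lem:segment}, the vertices with a dart in $s$ are connected to one
another by $H_s$. The union of the sets $H_s$ along $P_e$ therefore contains a
simple path from $u$ to $v$, and so $\delta_e\le\sum_{s\in P_e}\Delta_s$, where
each segment is counted once. This sum has at most $2^r$ terms, and
$w_e\le\omega_i$. By Cauchy--Schwarz and the bound on congestion,
\begin{equation}\label{eq:upper}
  \xx^TL_G\xx=\sum_ew_e\delta_e^2
  \le2^r\sum_e\sum_{s\in P_e}\omega(s)\Delta_s^2
  \le(6r^2)^rK\sum_s\omega(s)\Delta_s^2 .
\end{equation}

At the level of $s$, the set $H_s$ has at most $K$ recent edges and at most $m$
old ones. By Cauchy--Schwarz again,
\[
  \Delta_s^2\le2K\sum_{\text{recent }f\in H_s}\delta_f^2
              \;+\;2m\sum_{\text{old }f\in H_s}\delta_f^2 .
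\]
Multiply by $\omega(s)$ and sum over $s$. An edge $f\in H$ of class $c$ lies in
$H_s$ for at most two segments of each level $i\ge c$, and for none of a lower
level. So the coefficient of $\delta_f^2$ is at most
\[
  4K\sum_{i\ge c}\omega_i+4m\sum_{i\ge c+r^2}\omega_i
  \le\bigl(8K+8m2^{-r^2}\bigr)\omega_c\le10K\omega_c\le20Kw_f .
\]
Thus $\sum_s\omega(s)\Delta_s^2\le20K\,\xx^TL_H\xx$. Together with
\eqref{eq:upper}, this proves the lemma.
\end{proof}

\section{The Recursive Algorithm}\label{sec:recursive}

The solver alternates preconditioning and elimination until no edge is left.

\begin{theorem}[Main]\label{thm:main}
Let $A$ be a PSDDD matrix with $m$ non-zero entries, let $\xx$ be the solution
of $A\xx=\bb$, and let $0<\epsilon\le1/2$. A deterministic algorithm finds
$\xxt$ with $\norm{\xxt-\xx}_A\le\epsilon\norm{\xx}_A$ in time
\[
  m\,2^{O((\log m)^{3/4}\log\log m)}\log(1/\epsilon)
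  =m^{1+o(1)}\log(1/\epsilon).
\]
Run with accuracy $\epsilon/\sqrt{\kappa_f(A)}$, it finds $\xxt$ with
$\norm{\xxt-\xx}\le\epsilon\norm{\xx}$ in time
$m^{1+o(1)}\log(\kappa_f(A)/\epsilon)$.
\end{theorem}

In the second statement, as in the algorithm of~\cite{ST03}, the accuracy is set
using $\kappa_f(A)$ or an upper bound on it. The exponent $1+o(1)$ is eventually
below $1.31$, and for every $\theta\ge0$ it is at most $1+5\theta+o(1)$ and
$(9/8)(1+\theta)+o(1)$. So Theorem~\ref{thm:main} implies all the running times
in Theorems~4.1 and~5.2 of~\cite{ST03}.

\begin{proof}
By Section~\ref{sec:reductions} and \eqref{eq:error}, it suffices to prove the
first statement for $A=A_G$, where $G$ is connected and has at most $m$ edges.
Fix
\[
  r=\bigl\lceil\sqrt{\log(4m)}\,\bigr\rceil,\qquad
  \alpha=(10r)^r,\qquad
  h=\bigl\lceil\sqrt r\,\bigr\rceil,\qquad
  t=2^{rh},\qquad
  k=\alpha^2t .
\]
Let $G_0=G$. As long as $G_j$ has an edge, apply Theorem~\ref{thm:precon} to
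$G_j$ to get a subgraph $H_j$, and apply Lemma~\ref{lem:elim} to $H_j$ to get a
graph $G_{j+1}$ and a factorization
\[
  A_{H_j}=U_j^T\diag(D_j,A_{G_{j+1}})\,U_j .
\]
The graph $G_j$ has at most $m/t^j$ edges. Since $t^h\ge2^{r^2}>m$, the process
stops at some $\ell\le h$, with $G_\ell$ consisting of the root alone. It takes
time $O(\alpha m)$.

We define approximate inverses $Z_j$ of the matrices $A_{G_j}$, working back
from the empty matrix $Z_\ell$. With $p$ the polynomial of
Lemma~\ref{lem:cheb}, put
\[
  M_j=U_j^{-1}\diag(D_j^{-1},Z_{j+1})\,U_j^{-T},
  \qquad
  Z_j=p(M_jA_{G_j})\,M_j .
\]
If $Z_{j+1}$ is an approximate inverse of $A_{G_{j+1}}$, then $M_j$ is one of
$A_{H_j}$. Theorem~\ref{thm:precon} gives
$A_{G_j}^{-1}\preceq A_{H_j}^{-1}\preceq k^2A_{G_j}^{-1}$. Hence
Lemma~\ref{lem:cheb} applies, and $Z_j$ is an approximate inverse of $A_{G_j}$.

These matrices are never formed. Let $\tau_j$ be the time needed to multiply a
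vector by $Z_j$. Horner's rule uses at most $2k$ products with each of $A_{G_j}$
and $M_j$. A product with $M_j$ takes two sparse triangular solves, a diagonal
scaling and one product with $Z_{j+1}$. So $\tau_\ell=0$ and
$\tau_j\le2k\,(O(m/t^j)+\tau_{j+1})$, which gives
\[
  \tau_0=O\Bigl(\sum_{j<h}(2\alpha^2t)^{j+1}\frac{m}{t^j}\Bigr)
        =O\bigl(mt\,(2\alpha^2)^h\bigr)
        =m\,2^{O(rh\log r)} .
\]
The last bound also covers the construction of the graphs $G_j$ and of $p$, and
$rh\log r=O((\log m)^{3/4}\log\log m)$.

Finally, start from $\xxt=0$ and repeat
$\xxt\leftarrow\xxt+Z_0(\bb-A\xxt)$. Each step multiplies $A^{1/2}(\xxt-\xx)$ by
$I-A^{1/2}Z_0A^{1/2}$, which has norm at most $1/2$. After
$\lceil\log(1/\epsilon)\rceil$ steps we have
$\norm{\xxt-\xx}_A\le\epsilon\norm{\xx}_A$.
\end{proof}

\begin{thebibliography}{CGL+20}

\bibitem[AAF+97]{AAFPW97}
J.~Aspnes, Y.~Azar, A.~Fiat, S.~Plotkin, and O.~Waarts.
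On-line routing of virtual circuits with applications to load balancing and
machine scheduling. \emph{J. ACM}, 44(3), 1997.

\bibitem[AKPW95]{AKPW95}
N.~Alon, R.~M. Karp, D.~Peleg, and D.~West.
A graph-theoretic game and its application to the $k$-server problem.
\emph{SIAM J. Comput.}, 24(1), 1995.

\bibitem[BGH+06]{BGHNT06}
M.~Bern, J.~R. Gilbert, B.~Hendrickson, N.~Nguyen, and S.~Toledo.
Support-graph preconditioners. \emph{SIAM J. Matrix Anal. Appl.}, 27(4), 2006.

\bibitem[CGL+20]{CGLNPS20}
J.~Chuzhoy, Y.~Gao, J.~Li, D.~Nanongkai, R.~Peng, and T.~Saranurak.
A deterministic algorithm for balanced cut with applications to dynamic
connectivity, flows, and beyond. In \emph{FOCS}, 2020. arXiv:1910.08025.

\bibitem[CKL+22]{CKLPPS22}
L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst Gutenberg, and S.~Sachdeva.
Maximum flow and minimum-cost flow in almost-linear time. In \emph{FOCS}, 2022.

\bibitem[CP26]{CP26}
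J.~Chuzhoy and M.~Parter.
Fully dynamic algorithms for graph spanners via low-diameter router
decomposition. arXiv:2601.20718, 2026.

\bibitem[Gre96]{Gre96}
K.~Gremban.
\emph{Combinatorial Preconditioners for Sparse, Symmetric, Diagonally Dominant
Linear Systems}. PhD thesis, Carnegie Mellon University, 1996.

\bibitem[Jos97]{Jos97}
A.~Joshi.
\emph{Topics in Optimization and Sparse Linear Systems}. PhD thesis, University
of Illinois at Urbana-Champaign, 1997.

\bibitem[KMP10]{KMP10}
I.~Koutis, G.~L. Miller, and R.~Peng.
Approaching optimality for solving SDD linear systems. In \emph{FOCS}, 2010.
arXiv:1003.2958.

\bibitem[KMZ24]{KMZ24}
R.~Kyng, S.~Meierhans, and G.~Z\"ocklein.
A simple dynamic spanner via APSP. arXiv:2408.11368, 2024.

\bibitem[KOSZ13]{KOSZ13}
J.~A. Kelner, L.~Orecchia, A.~Sidford, and Z.~A. Zhu.
A simple, combinatorial algorithm for solving SDD systems in nearly-linear
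time. In \emph{STOC}, 2013. arXiv:1301.6628.

\bibitem[KS16]{KS16}
R.~Kyng and S.~Sachdeva.
Approximate Gaussian elimination for Laplacians: fast, sparse, and simple.
In \emph{FOCS}, 2016. arXiv:1605.02353.

\bibitem[PY19a]{PY19a}
M.~Parter and E.~Yogev.
Low congestion cycle covers and their applications. In \emph{SODA}, 2019.
arXiv:1812.04492.

\bibitem[PY19b]{PY19b}
M.~Parter and E.~Yogev.
Optimal short cycle decomposition in almost linear time. In \emph{ICALP},
LIPIcs 132, pages 89:1--89:14, 2019.

\bibitem[Rei98]{Rei98}
J.~H. Reif.
Efficient approximate solution of sparse linear systems.
\emph{Comput. Math. Appl.}, 36(9), 1998.

\bibitem[ST03]{ST03}
D.~A. Spielman and S.-H. Teng.
Solving sparse, symmetric, diagonally-dominant linear systems in time
$O(m^{1.31})$. In \emph{FOCS}, 2003. Theorem numbers refer to the second
post-FOCS revision, arXiv:cs/0310036.

\bibitem[ST14]{ST14}
D.~A. Spielman and S.-H. Teng.
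Nearly linear time algorithms for preconditioning and solving symmetric,
diagonally dominant linear systems. \emph{SIAM J. Matrix Anal. Appl.}, 35(3),
2014. arXiv:cs/0607105.

\bibitem[Vai90]{Vai90}
P.~M. Vaidya.
Solving linear equations with symmetric diagonally dominant matrices by
constructing good preconditioners. Unpublished manuscript, 1990.

\end{thebibliography}

\end{document}
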